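\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newenvironment{definition}
      {\medskip\noindent{\bf Definition:}\hspace{1mm}}
      {\medskip}

\title{Short proofs for two problems in graph Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox and Sudakov proved that a graph with $n$ vertices and maximum degree $\Delta$ has Ramsey number at most $2^{c\Delta\log\Delta}n$, and that a graph with $n$ vertices has induced Ramsey number at most $2^{cn\log n}$. We give short, self-contained proofs of both theorems, in each case without the logarithm.

The first proof simplifies a recent argument of Dragani\'c and Sudakov. We order the host vertices by running the Erd\H{o}s--Szekeres argument with random pivots, and then embed the graph in one greedy pass.

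The second proof turns the edges of a monochromatic clique into non-edges one at a time. Unlike the earlier proofs of an exponential bound, it works in every sufficiently pseudo-random host, for instance in a Paley graph of order $2^{O(n)}$.
\end{abstract}

\section{Introduction}

For a graph $H$, the {\it Ramsey number} $r(H)$ is the least $N$ such that $K_N$ has a monochromatic copy of $H$ however its edges are colored red and blue. By repeatedly passing to the larger monochromatic neighborhood of a vertex, Erd\H{o}s and Szekeres \cite{ES} showed that $r(H)\le 4^n$ when $H$ has $n$ vertices. Two long-studied questions ask how far this bound drops when $H$ is sparse, and how far it must rise when the copy has to be induced. Conlon, Fox and Sudakov \cite{CFS} made progress on both. Here we give simple proofs of their theorems.

Answering a question of Burr and Erd\H{o}s \cite{BE}, Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved that $r(H)\le c(\Delta)n$ whenever $H$ has $n$ vertices and maximum degree $\Delta$. Their tower-type constant was lowered by Eaton \cite{Ea} and then by Graham, R\"odl and Ruci\'nski \cite{GRR1}, who reached $2^{O(\Delta\log^2\Delta)}$ and also showed that $c(\Delta)\ge 2^{\Omega(\Delta)}$ (see also \cite{GRR2}). The first main theorem of \cite{CFS} is the bound $c(\Delta)\le 2^{O(\Delta\log\Delta)}$. The correct order $2^{O(\Delta)}$ was obtained for bipartite $H$ by Conlon \cite{Co} and by Fox and Sudakov \cite{FS1}, and very recently for all $H$ by Dragani\'c and Sudakov \cite{DS}. Their proof is the simplest we know of, even for the weaker bound of \cite{CFS}. We simplify it further.

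\begin{theorem}\label{degree}
For some absolute constant $c$, all graphs $H$ with $n$ vertices and maximum degree $\Delta\ge1$ satisfy
\[r(H)\le 2^{c\Delta}n.\]
\end{theorem}

The {\it induced Ramsey number} $r_{ind}(H)$ is the least order of a graph $G$ such that each red-blue coloring of $E(G)$ has a monochromatic copy of $H$ which is an induced subgraph of $G$. It is finite by \cite{De,EHP,Ro}, and Erd\H{o}s conjectured that it is at most exponential in the number $n$ of vertices of $H$. Kohayakawa, Pr\"omel and R\"odl \cite{KPR} obtained $2^{O(n\log^2n)}$, and the second main theorem of \cite{CFS} gives $2^{O(n\log n)}$. The conjecture was proved by Arag\~ao, Campos, Dahia, Filipe and Marciano \cite{ACDFM} using hypergraph containers. Shorter proofs, based on the Sauer--Shelah lemma, are due to Nenadov \cite{Ne} and Axenovich \cite{Ax}. We give a proof which needs neither tool, nor any union bound over colorings.

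\begin{theorem}\label{induced}
For some absolute constant $c$, all graphs $H$ with $n$ vertices satisfy
\[r_{ind}(H)\le 2^{cn}.\]
\end{theorem}

The hosts in \cite{ACDFM,Ax,Ne} are found probabilistically, whereas the weaker bounds of \cite{FS2,CFS} hold in every sufficiently pseudo-random graph. For vertex sets $A$ and $B$ of a graph $G$, possibly overlapping, let $e(A,B)$ count the pairs $(x,y)\in A\times B$ for which $xy$ is an edge. As in \cite{CFS}, we call $G$ {\it $(\frac12,\lambda)$-pseudo-random} if
\begin{equation}\label{pseudo}
\Big|e(A,B)-\tfrac12|A||B|\Big|\le\lambda\sqrt{|A||B|}\qquad\mbox{for all }A,B\subseteq V(G).
\end{equation}
Theorem 1.3 of \cite{CFS} is the next statement under the stronger hypothesis $\lambda\le2^{-cn\log n}N$. The form given here appears to be new.

\begin{theorem}\label{pseudothm}
Let $G$ be a $(\frac12,\lambda)$-pseudo-random graph on $N$ vertices with $\lambda\le5^{-9n}N$. Then in each red-blue coloring of $E(G)$, one of the colors contains a copy of every $n$-vertex graph which is induced in $G$.
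\end{theorem}

For each prime power $N\equiv1\pmod 4$, the Paley graph of order $N$ is $(\frac12,\sqrt N)$-pseudo-random (see \cite{KS}). Taking $N=5^{18n}$ gives Theorem \ref{induced}, with $c=42$ and an explicit host.

In both proofs, the coloring is used only through the Erd\H{o}s--Szekeres argument, together with the fact that each of its steps can be made in many ways. The insight that this much information suffices to embed general graphs is due to Dragani\'c and Sudakov \cite{DS}, who express it in terms of the number of monochromatic cliques.

Section \ref{secdegree} proves Theorem \ref{degree} and Section \ref{secinduced} proves Theorem \ref{pseudothm}. The two sections are independent, and their proofs use no outside results. Section \ref{secremarks} discusses more colors and some remaining questions. We have not tried to optimize constants.

\section{Ramsey number of bounded-degree graphs}\label{secdegree}

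We begin by recalling the earlier arguments. Conlon, Fox and Sudakov alternate between the two colors to build a sequence of locally dense sets which are almost completely joined to each other, and they divide $H$ among these sets using a lemma of Lov\'asz. Dragani\'c and Sudakov first obtain many monochromatic copies of $K_{4\Delta}$ from Ramsey's theorem and averaging. Such a clique defines $4\Delta$ nested neighborhoods, and $H$ is embedded in $4\Delta$ rounds. Each round identifies the vertices of $H$ that have many candidate images and embeds a maximal independent set of them. A failure is traced to a $\Delta$-tuple of host vertices by following the candidate sets of all its prefixes, and a double count finds a clique with few such tuples.

We keep two ideas from \cite{DS}. One is that a vertex defining the nested neighborhoods rarely lies in a small candidate set, which is a form of dependent random choice \cite{FS3}. The other is the method of steering clear of a few bad tuples, which was already used in \cite{Co,FS1}.

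The simplification comes from letting the host drive the embedding. We visit its vertices once, in a fixed order, and put on each one any vertex of $H$ that fits. The rounds, the independent sets and the prefix candidate sets then disappear, and the obstruction becomes a property of the order alone. A suitable order can be read off from one random run of the Erd\H{o}s--Szekeres argument, so we neither count cliques nor invoke Ramsey's theorem.

Fix positive integers $n$ and $\Delta$, and put $m=2\Delta^2n$.

\begin{definition}
Consider a graph whose vertices are linearly ordered. A {\it list} is a sequence of at most $\Delta$ vertices, with repetitions allowed, and it is {\it full} if it has length $\Delta$. A vertex $y$ {\it serves} a list $S$ if $y$ is adjacent to every entry of $S$ that is strictly earlier than $y$ in the order. A full list is {\it bad} if fewer than $m$ vertices serve it.
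\end{definition}

\begin{lemma}\label{order}
Let $N\ge2^{12\Delta+8}\Delta^4n$. For each red-blue coloring of $K_N$, there are a color and an ordering of the vertices such that the graph of that color has fewer than $n^\Delta$ bad lists.
\end{lemma}

\begin{proof}
Regard each vertex as joined to itself in both colors, and let $U_0=V(K_N)$. For $i=0,\dots,6\Delta-1$, choose a pivot $t_i\in U_i$ uniformly at random. Let $c_i$ be a color in which $t_i$ is joined to at least half of $U_i$, and let $U_{i+1}$ consist of the vertices of $U_i$ joined to $t_i$ in that color. Thus $|U_i|\ge2^{-i}N$. Order the vertices so that every $U_i$ is an initial segment.

For a full list $S$ and a color $c$, let $C_i(S,c)$ be the set of vertices of $U_i$ which are joined in color $c$ to all the entries of $S$ lying in $U_i$. Since $U_i$ is an initial segment, every vertex of $C_i(S,c)$ serves $S$ in color $c$. Call step $i$ a {\it hit} for $S$ if, for some color $c$,
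\[t_i\in C_i(S,c)\qquad\mbox{and}\qquad|C_i(S,c)|<m.\]
The two sets $C_i(S,c)$ are determined before $t_i$ is chosen. So, conditional on the earlier pivots, step $i$ is a hit with probability at most $2m/|U_i|\le2^{6\Delta}m/N$. The expected number of full lists with at least $2\Delta$ hits is therefore at most
\[N^\Delta\binom{6\Delta}{2\Delta}\Big(\frac{2^{6\Delta}m}{N}\Big)^{2\Delta}<\Big(\frac{2^{12\Delta+6}m^2}{N}\Big)^{\Delta}\le n^\Delta.\]
Fix an outcome with fewer than $n^\Delta$ such lists, and a color $c$ which equals $c_i$ at $3\Delta$ or more steps.

Let $S$ be a full list with fewer than $2\Delta$ hits. There are at most $\Delta$ steps $i$ at which $U_i\setminus U_{i+1}$ contains an entry of $S$. Hence some step $i$ with $c_i=c$ is neither one of these nor a hit. All entries of $S$ in $U_i$ then lie in $U_{i+1}$, which means that $t_i\in C_i(S,c)$. As this step is not a hit, $|C_i(S,c)|\ge m$, and so $S$ is not bad in color $c$.
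\end{proof}

The embedding lemma makes no reference to the coloring or to the way the order was found.

\begin{lemma}\label{embed}
An ordered graph $G$ with at least $n$ vertices and fewer than $n^\Delta$ bad lists contains every graph $H$ with $n$ vertices and maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
Call a list of length $j$ {\it safe} if fewer than $n^{\Delta-j}$ bad lists begin with it. The empty list is safe, and, since $G$ has at least $n$ vertices, every safe list extends to a full list which is not bad. A vertex {\it spoils} a safe list of length $j<\Delta$ if appending it makes the list unsafe. Fewer than $n$ vertices do so, because each of them accounts for at least $n^{\Delta-j-1}$ of the bad extensions.

Each vertex of $H$ keeps a list, initially empty, of the images of its neighbors placed so far. Visit the vertices $y$ of $G$ in order. If some unplaced vertex $v$ of $H$ satisfies
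\begin{itemize}
\item[(a)] $y$ is adjacent to every entry of the list of $v$, and
\item[(b)] $y$ does not spoil the list of any neighbor of $v$,
\end{itemize}
then place one such $v$ at $y$ and append $y$ to the lists of its neighbors. By (b), all lists stay safe. By (a), we obtain a copy of $H$ provided that every vertex gets placed.

Suppose that $v$ is never placed. Extend its final list to a full list $S$ which is not bad, and let $y$ be any of the at least $m$ vertices serving $S$. When $y$ was visited, the list of $v$ consisted of entries of $S$ earlier than $y$, so (a) held for $v$. Hence either another vertex of $H$ was placed at $y$, or (b) failed for $v$. The first happens for fewer than $n$ vertices $y$. The second happens for fewer than $\Delta^2n$, since $v$ has at most $\Delta$ neighbors and each of them holds at most $\Delta$ different lists during the process. Thus $m<n+\Delta^2n$, a contradiction.
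\end{proof}

Together, the two lemmas prove the following explicit form of Theorem \ref{degree}.

\begin{theorem}
If $N\ge2^{12\Delta+8}\Delta^4n$, then in each red-blue coloring of $K_N$ a single color contains all graphs with $n$ vertices and maximum degree at most $\Delta$.
\end{theorem}

\section{Induced Ramsey numbers}\label{secinduced}

We now prove Theorem \ref{pseudothm}. The proof in \cite{CFS} embeds $H$ vertex by vertex, controlling the candidate sets and the color densities between them. We will not embed anything. We show that one color has many cliques of order $2n$, and that a color which misses an induced copy of some $n$-vertex graph has few.

Throughout, $G$ is a $(\frac12,\lambda)$-pseudo-random graph on $N$ vertices with a red-blue edge-coloring. Applying (\ref{pseudo}) to singletons shows that $\lambda\ge\frac12$. The first lemma is a counting version of the Erd\H{o}s--Szekeres argument.

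\begin{lemma}\label{many}
Let $L\ge2\lambda$ and let $a,b\ge0$ be integers. Every $U\subseteq V(G)$ with $|U|\ge5^{a+b}L$ contains at least $L^a$ labeled red copies of $K_a$ or at least $L^b$ labeled blue copies of $K_b$.
\end{lemma}

\begin{proof}
We use induction on $a+b$. If $a=0$ or $b=0$, the empty clique suffices. Otherwise $|U|\ge25L\ge50\lambda$, so (\ref{pseudo}) gives $e(U,U)\ge\frac{12}{25}|U|^2$. By symmetry, we may assume that the red degrees inside $U$ sum to at least $\frac6{25}|U|^2\ge L|U|+\frac15|U|^2$. Then at least $L$ vertices of $U$ have at least $|U|/5$ red neighbors in $U$. Apply the induction hypothesis for $(a-1,b)$ to each of these red neighborhoods. If one of them has $L^b$ labeled blue copies of $K_b$, we are done. If not, each of these vertices is the first vertex of at least $L^{a-1}$ labeled red copies of $K_a$.
\end{proof}

A {\it red induced copy} of a graph $F$ is an injection $V(F)\to V(G)$ taking edges to red edges and non-edges to non-edges of $G$. Let $\rho(F)$ be the number of them. We write $F-uv$ for the result of deleting the edge $uv$, and $F-u$ for the result of deleting the vertex $u$.

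The next lemma says that deleting an edge cannot lower $\rho$ by much. Changing one pair while all other vertices are held fixed is the usual way to prove a counting lemma (see \cite{LS}), and a related edge-by-edge replacement is used for induced subgraphs in \cite{CA}. What matters here is that the error is bounded in terms of $\rho$ itself, rather than by a power of $N$.

\begin{lemma}\label{switch}
If $uv$ is an edge of $F$, then
\[\rho(F)\le\rho(F-uv)+2\lambda\big(\rho(F-u)+\rho(F-v)\big).\]
\end{lemma}

\begin{proof}
Fix a red induced copy $\phi$ of $F$ with both $u$ and $v$ removed. Let $A$ be the set of images for $u$ which extend $\phi$ to a red induced copy of $F-v$. Let $B$ be the set of images for $v$ which extend it to one of $F-u$. Then $\phi$ extends to at most $e(A,B)$ red induced copies of $F$, and to exactly $|A||B|-|A\cap B|-e(A,B)$ red induced copies of $F-uv$. By (\ref{pseudo}) and $\lambda\ge\frac12$, the first number exceeds the second by at most
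\[2e(A,B)-|A||B|+|A\cap B|\le2\lambda\sqrt{|A||B|}+|A\cap B|\le2\lambda(|A|+|B|).\]
Now sum over $\phi$. The sizes $|A|$ add up to $\rho(F-v)$ and the sizes $|B|$ add up to $\rho(F-u)$.
\end{proof}

\begin{lemma}\label{few}
If $\rho(H)=0$ for some graph $H$ on $n$ vertices, then $\rho(K_{n+k})\le(2n^2\lambda)^kN^n$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Form $H_k$ by adding to $H$ a set of $k$ new vertices, each adjacent to all other vertices. Since $H$ is an induced subgraph of $H_k$, we have $\rho(H_k)=0$. Let $\mathcal F_k$ be the family of graphs on $n+k$ vertices containing $H_k$ as a subgraph, and let $M_k$ be the maximum of $\rho$ on $\mathcal F_k$. As $K_{n+k}\in\mathcal F_k$ and $M_0\le N^n$, it is enough to show that $M_k\le2n^2\lambda M_{k-1}$ for $k\ge1$.

Deleting any vertex from a member of $\mathcal F_k$ gives a member of $\mathcal F_{k-1}$, because one of the $k$ new vertices can stand in for a deleted vertex of $H$. So, by Lemma \ref{switch}, deleting an edge from a member of $\mathcal F_k$ lowers $\rho$ by at most $4\lambda M_{k-1}$. Every $F\in\mathcal F_k$ can be reduced to $H_k$ by at most $\binom n2$ edge deletions without leaving $\mathcal F_k$. Hence
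\[\rho(F)\le\rho(H_k)+\binom n2\cdot4\lambda M_{k-1}\le2n^2\lambda M_{k-1},\]
as required.
\end{proof}

\noindent{\bf Proof of Theorem \ref{pseudothm}:}
Apply Lemma \ref{many} to $U=V(G)$ with $a=b=2n$ and $L=5^{-4n}N\ge2\lambda$. After exchanging the colors if necessary, we have $\rho(K_{2n})\ge L^{2n}$. Since $2n^2<5^n$ and $\lambda\le5^{-9n}N$, this gives
\[\rho(K_{2n})\ge\big(5^{-8n}N\big)^nN^n>(2n^2\lambda)^nN^n.\]
By Lemma \ref{few} with $k=n$, every graph $H$ on $n$ vertices has $\rho(H)>0$.\hfill$\Box$

\section{Concluding remarks}\label{secremarks}

Both proofs extend to $q$ colors. In Lemma \ref{order}, one runs the process for $3q\Delta$ steps, keeping at least a $1/q$ fraction of $U_i$ each time. A step is then a hit with conditional probability at most $q^{3q\Delta}m/N$, and the same calculation shows that $N\ge2^{3q+2}q^{6q\Delta}\Delta^4n$ suffices. This is a bound of the same form as the multicolor bound in \cite{DS}. In Lemma \ref{many}, one uses a parameter for each color and replaces $5$ by $2q+1$. Lemmas \ref{switch} and \ref{few} involve only one color, so Theorem \ref{pseudothm} holds for $q$ colors when $\lambda\le(2q+1)^{-(4q+1)n}N$.

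The earlier papers contain more than we have reproved. Dragani\'c and Sudakov show that any graph with enough copies of $K_{4\Delta}$ contains $H$, and they derive several further Ramsey-type results from this. For induced Ramsey numbers, the bound $361^n$ of Axenovich \cite{Ax} has a much smaller base than our $5^{18n}$. It would be interesting to know how small a Paley graph can be while still satisfying the conclusion of Theorem \ref{pseudothm}.

Finally, Lee \cite{Le} proved that $d$-degenerate graphs also have linear Ramsey numbers, and Chen and Lin \cite{CL} recently obtained the bound $2^{O(d^2)}n$. The conjectured bound is $2^{O(d)}n$. Lemma \ref{embed} does not apply to such graphs. It gives up control of the order in which the vertices of $H$ are placed, so it needs a bound on the whole degree of each vertex.

\end{document}
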